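# Amplification and resonance of ringdown lensed by a companion black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of black hole triples show that a companion amplifies the ringdown of a merger with a steeper frequency dependence than the point-lens formula predicts. They also hint at a resonant response of the companion. We study both effects analytically, for gravitational perturbations of a Schwarzschild lens of mass $M$ driven by a distant point source of any multipole order. At a quasinormal frequency $\omega$ the partial-wave series is damped by a Gaussian, and we sum it with a controlled error. This gives the amplification of a mode in closed form, with its first relativistic correction. The amplification depends on the azimuthal number $m$ about the source–lens axis and grows as $|M\omega|^{k+1/2}$, with $k=||m|-2|$. The point lens is the case $k=0$, whereas a collinear head-on merger has $k=2$. For $2M|\mathrm{Im}\,\omega|>k+1$, the strong field controls the mode amplitude however distant the source is. We also obtain the amplitude and angular pattern of the resonant echo.

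## I. Introduction

The remnant of a black hole (BH) merger relaxes through quasinormal modes (QNMs) [1]. When the merger occurs in a triple, this radiation passes a third BH on its way out. The wavelength can then be comparable to the size of the lens, and the lens sees a source that is neither isotropic nor monochromatic.

Cardoso, Ficarra, Redondo-Yuste and Santos [2] evolved such systems in numerical relativity, using head-on mergers. Behind the companion they measured an amplification roughly linear in $M\omega$, where the point-lens formula [3] gives a square root. A numerical perturbative model, based on Ref. [4], reproduced this scaling when the collision axis pointed at the lens, but not when it was perpendicular. They asked whether the transient character of ringdown matters, and reported tentative signs that modes of the companion are resonantly excited.

Related work concerns real frequencies. Santos and Vujeva [5] solved the perturbation problem numerically for face-on and edge-on binaries. They found square-root scaling in both cases, and showed that anisotropic emission displaces the diffraction peak. For scalar waves, the finite-distance Newtonian problem has been solved exactly and relativistic corrections have been studied [6–8]; Ref. [6] also estimates the effect of the emission pattern. Partial-wave treatments include Refs. [9–11]. Microlensed ringdown has been analyzed with the point-lens factor [12], and the driving of QNMs by a nearby binary was examined in Ref. [13]. To our knowledge, none of these works derives the amplification of a damped gravitational mode, or its dependence on the azimuthal number of the source.

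We address three questions: *(i)* by what factor does a Schwarzschild companion amplify a given QNM? *(ii)* for which modes can a weak-field calculation give this factor? *(iii)* how strong is the resonant echo, and in which directions is it emitted?

Section II defines the model, Sec. III presents the results, and Sec. IV discusses their scope. The proofs are in the appendices. We set $G=c=1$.

## II. Framework

### A. The setup and perturbation equations

The lens is a Schwarzschild BH of mass $M$, with $f=1-2M/r$ and $r_*=r+2M\ln(r/2M-1)$. We replace the remnant, of mass $M_s$, by a point source at rest at $r=d$, $\theta=\pi$. The observer is at $(r_o,\theta,\phi)$ with $r_o\ge2d$, so that $\theta=0$ is the line behind the lens.

Fields vary as $e^{-i\omega t}$, with $\mathrm{Re}\,\omega>0$ and $\mathrm{Im}\,\omega<0$. We define

$$
s=-2iM\omega,\qquad \gamma=-\mathrm{Re}\,s,\qquad D=\frac{d\,r_o}{d+r_o},\qquad y=\theta\sqrt{\frac{D}{4M}},\qquad L=\ell+\tfrac12 . \tag{1}
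$$

Thus $\gamma=2M|\mathrm{Im}\,\omega|$ measures the damping, and $y$ is the usual offset in Einstein radii. Powers take their principal values. Error terms are at fixed $M$, $\omega$ and source, and are uniform in $\ell$ and $r_o$. From now on $c$ is a positive constant whose value may change.

Odd perturbations obey the Regge–Wheeler equation

$$
\psi''+(\omega^2-V)\psi=0,\qquad V=f\left[\frac{\ell(\ell+1)}{r^2}-\frac{6M}{r^3}\right], \tag{2}
$$

where a prime denotes $\partial/\partial r_*$. Let $X_\ell\sim e^{i\omega r_*}$ and $Y_\ell\sim e^{-i\omega r_*}$ be the solutions with these asymptotic forms in the sector $|\arg\omega r|\le\pi/2$. The solution that is ingoing at the horizon is normalized as

$$
\psi_\ell=Y_\ell+(-1)^{\ell+1}S_\ell X_\ell . \tag{3}
$$

The poles of $S_\ell$ are the QNM frequencies of the lens.

We label parity by $P=\pm$. The even solutions follow from the odd ones by applying the operator [14]

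$$
\sigma_\ell+\frac{72M^2f}{r[(\ell-1)(\ell+2)r+6M]}+12M\partial_{r_*},\qquad \sigma_\ell=\frac{(\ell+2)!}{(\ell-2)!}, \tag{4}
$$

and normalizing again. In particular,

$$
S^+_\ell=S^-_\ell\,\frac{\sigma_\ell+12iM\omega}{\sigma_\ell-12iM\omega}. \tag{5}
$$

### B. The source

Let $h_{\pm2}=h_+\mp ih_\times$ be the helicity components of the strain, built from the master functions. A source with azimuthal number $m$ produces

$$
h_\lambda=\frac{e^{im\phi}}{r_o}\sum_\ell L\,\mathsf d^\ell_{m\lambda}(\theta)\left[X^+_\ell(r_o)J^+_\ell+\frac\lambda2X^-_\ell(r_o)J^-_\ell\right], \tag{6}
$$

where $\mathsf d^\ell_{m\lambda}$ is a Wigner function. A reflection reverses both $m$ and $\lambda$, so we take $m\ge0$. Define

$$
\mu=\max(m,2),\qquad \nu=\min(m,2),\qquad k=\mu-\nu,\qquad N_\ell^2=\prod_{q=\nu}^{\mu-1}\left[L^2-(q+\tfrac12)^2\right]. \tag{7}
$$

The sum in Eq. (6) starts at $\ell=\mu$. The source enters through

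$$
J^P_\ell=\frac{(-1)^{\ell+1}N_\ell}{(\omega d)^{k+1}}\left[A^P_\ell\,\psi^P_\ell(d)+B^P_\ell\,\frac{{\psi^P_\ell}'(d)}{i\omega}\right], \tag{8}
$$

whose coefficients have $\ell$-independent limits $A^P,B^P$. For some fixed $n$,

$$
|A^P_\ell-A^P|+|B^P_\ell-B^P|=O\!\left[\left(\frac1d+\frac{L^2}{d^2}\right)\left(1+\frac Ld\right)^n\right]. \tag{9}
$$

Appendix A shows that, in flat space, every point source with finitely many multipoles has exactly this form. We define the source on the Schwarzschild background by the same expressions. Equation (9) leaves room for corrections of relative size $M/d$, such as the redshift of the source, so our results do not depend on how these are modeled.

We write $C^P=A^P+B^P$ and $C=(C^++C^-)/2$. The emission pattern of $h_2$ vanishes like $\theta^k$ in the direction of the lens, and $C$ is proportional to the coefficient of $\theta^k$. It is nonzero for any single multipole. For $m\ge1$ one has $C^+=C^-$, which expresses the suppression of the opposite helicity.

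A head-on collision aimed at the lens has $m=0$, and hence $k=2$. A perpendicular collision is dominated by $m=\pm2$, and hence by $k=0$.

### C. Mode amplitudes and radial estimates

As usual [15], the amplitude of a mode is $-i$ times the residue of Eq. (6) at its frequency. A QNM of the remnant is a simple pole of the source coefficients. Its amplification factor $F$ is the ratio of the residue of $h_2$ to the same residue without the lens. We therefore evaluate Eq. (6) at that complex frequency, with the source coefficients replaced by their residues.

Two estimates, proved in Appendix B, make this possible. Suppose that $\omega$ is not a QNM frequency of the lens. Then

$$
S^P_\ell=e^{s}\left(\frac{L}{4M\omega}\right)^{2s}\left[1+\frac{15\pi i\,M^2\omega^2}{4L}+O(L^{-2})\right], \tag{10}
$$

and, for large $d$,

$$
(-1)^{\ell+1}X^P_\ell(r_o)\,\psi^P_\ell(d)=e^{i\omega(r_{o*}+d_*)}\left[S^P_\ell e^{-\tau L^2}+O\!\left(\frac{L^{-2\gamma}E_\ell}{d}\right)\right], \tag{11}
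$$

where

$$
\tau=\frac1{2i\omega D},\qquad E_\ell=\exp\left(-\frac{cL^2}{d+L}\right). \tag{12}
$$

Equation (11) also holds with $\psi'/i\omega$ in place of $\psi$.

The coefficient $15\pi/4$ is that of second-order light deflection [16]. The important feature is that $\mathrm{Re}\,\tau>0$. The decay of the mode turns the oscillating Fresnel factor into a Gaussian, and the series is dominated by $\ell\lesssim\sqrt{|\omega|d}$.

## III. Results

### A. First image

#### 1. Amplification of a mode

**Result 1.** *Let $C\ne0$ and $\gamma<k+\tfrac12$, and suppose that $\omega$ is not a QNM frequency of the lens. As $d\to\infty$, uniformly for bounded $y$,*

$$
\begin{aligned}
e^{-i\omega T}F=\frac{e^ss^{-s}}{k!}\Big[&\Gamma(k+1+s)\,{}_1F_1(-s;k+1;-sy^2)\\
&-\frac{15\pi}{16}\,s^{3/2}\sqrt{\frac MD}\;\Gamma(k+\tfrac12+s)\,{}_1F_1(\tfrac12-s;k+1;-sy^2)\Big]\\
&+O\!\left(d^{-1}\ln d+d^{\gamma-k-1}\right),
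\end{aligned} \tag{13}
$$

*where $T=2M\ln[(d+r_o)/M]$.*

The proof is in Appendix C. The delay $T$ is the same for all modes, and we absorb it into the origin of time. To this accuracy, the source enters only through its frequency and the integer $k$. Its multipole order and parity drop out.

For $k=0$, the first term is the point-lens formula [3] continued to complex frequency. For other $k$ it is a different function, of the type familiar from Coulomb waves with angular momentum about an axis [17]. The second term is the relativistic correction. It has the order of magnitude found for scalar waves in Refs. [6, 8].

As $y\to0$, the first term reduces to

$$
F_k=F_0\prod_{q=1}^k\left(1+\frac sq\right),\qquad F_0=e^ss^{-s}\,\Gamma(1+s). \tag{14}
$$

For large $M\,\mathrm{Re}\,\omega$ at fixed damping, Stirling's formula gives

$$
|F_k|\simeq\frac{\sqrt{2\pi}}{k!}\,|2M\omega|^{k+1/2}. \tag{15}
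$$

The square-root law therefore holds only for $k=0$. When $k>0$, the unlensed observer lies near a null of the emission pattern, while the lens redirects radiation emitted farther from that null.

#### 2. Comparison with the simulations

Reference [2] has $M/M_s\simeq0.51$ in runs AE and UE, and $M/M_s\simeq1.01$ in runs AU and UU. Runs AE and AU are collinear, and the other two are perpendicular. The remnant rings in the fundamental quadrupole and hexadecapole modes, with $M_s\omega=0.3737-0.0890i$ and $0.8092-0.0942i$ [1]. All four values of $\gamma$ are below $0.2$.

Table I evaluates Eq. (14) for these modes. It also lists $\delta_2$, the on-axis ratio of the second term of Eq. (13) to the first for $k=2$. We use $D=28.6$, which corresponds to $d=40$ and $r_o=100$ in units of the total mass.

**Table I.** On-axis values of the closed-form expressions. The undamped column sets $\mathrm{Im}\,\omega=0$ in $F_0$.

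| $M/M_s$ | Multipole | $-s$ | $\lvert F_0\rvert$, undamped | $\lvert F_0\rvert$ | $\lvert F_2\rvert$ | $\lvert\delta_2\rvert$ |
|---|---|---|---|---|---|---|
| 0.51 | 2 | $0.090+0.380i$ | 1.62 | 1.55 | 1.49 | 0.05 |
| 0.51 | 4 | $0.096+0.823i$ | 2.28 | 2.26 | 2.86 | 0.16 |
| 1.01 | 2 | $0.180+0.757i$ | 2.19 | 2.15 | 2.37 | 0.18 |
| 1.01 | 4 | $0.191+1.639i$ | 3.21 | 3.20 | 7.14 | 0.51 |

A fitted amplitude depends on the origin of time. The ratio between the amplifications of the two modes barely does, because their damping rates are nearly equal. In the collinear runs, Ref. [2] found this ratio to be compatible with the ratio of frequencies, $2.17$.

The point lens gives $1.45$ for AE and $1.49$ for AU. The appropriate factor, $F_2$, gives $1.92$ and $3.02$. In this range of frequencies, its local power-law index is $0.8$ and $1.4$, respectively. A roughly linear law thus arises as part of the crossover toward the index $5/2$ of Eq. (15).

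This comparison is only semiquantitative. The relativistic correction raises the two ratios to about $2$ and $3.6$. The second value overshoots, in a case where $|\delta_2|$ is too large for the expansion to be accurate. The simulated signals were also extracted slightly off axis.

For the perpendicular runs, damping changes $|F_0|$ by less than 5%. At leading order, then, the complex frequency does not produce a steeper law for those runs.

#### 3. Strongly damped modes

A restriction on the damping cannot be avoided.

**Result 2.** *Keep the other assumptions of Result 1. If $\gamma<k+1$, then $e^{-i\omega T}F$ tends to the first term of Eq. (13). If $\gamma>k+1$, the series*

$$
Z=\sum_\ell LN_\ell^2\left(C^+S^+_\ell+C^-S^-_\ell\right) \tag{16}
$$

*converges absolutely. Whenever $Z\ne0$, the modulus of $e^{-i\omega T}F$ then grows as $d^{\gamma-k-1}$.*

Beyond the threshold, the amplitude is set by partial waves whose $\ell$ stays finite as $d\to\infty$. It is no longer given by the weak-field formula, even at arbitrarily large distance.

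To see why, note that a ray with impact parameter $b$ has a Shapiro delay $-4M\ln b$, up to a constant. Referring a decaying signal to a common time gives this ray the weight $b^{-2\gamma}$. For $\gamma>k+1$, that weight overcomes the factor $b^{2k+1}\,db$ supplied by area and angular momentum. For the fundamental quadrupole mode with $k=0$, the threshold is $M\simeq5.6M_s$.

### B. Second image

#### 1. Modes of the lens

Let $\omega_q$ be a simple QNM frequency of the lens, belonging to one multipole $\ell$. Its excitation factors $\mathcal B^P$ [15, 18] are defined by

$$
S^P_\ell\simeq(-1)^{\ell+1}\frac{2\omega_q\mathcal B^P}{\omega-\omega_q}. \tag{17}
$$

Only one term of Eq. (6) has this pole. Inserting Eqs. (3) and (8), and using $X_\ell=e^{i\omega r_*}[1+O(1/r)]$, we find at any angle

$$
r_oh_\lambda\supset\frac{i(-1)^\ell(2\ell+1)N_\ell\,\omega_q}{(\omega_qd)^{k+1}}\left[C^+\mathcal B^++\frac\lambda2C^-\mathcal B^-+O(d^{-1})\right]\mathsf d^\ell_{m\lambda}(\theta)\,e^{im\phi}e^{-i\omega_qu}. \tag{18}
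$$

Here $u=t-r_{o*}-d_*$, and $C^P$ is evaluated at $\omega_q$. A collinear merger therefore excites the lens less than a perpendicular one by a factor of order $(\omega d)^{-2}$. This agrees with Ref. [2], which reports echoes in the perpendicular runs.

#### 2. Resonance

Suppose that the source sends a linearly polarized mode toward the lens, with amplitude $a\,e^{-i\omega_st}$ at unit distance and polarization axis along $\phi=0$. This is an equal mixture of $m=\pm2$. For $m=2$, Appendix A gives $C^\pm\simeq a/[2(\omega-\omega_s)]$ near the pole.

When $\omega_s$ equals a quadrupole frequency $\omega_q$ of the lens, the two poles merge. Double poles give secular terms, as in other QNM resonances [19]. Here the coefficient follows from Eq. (17), together with $\mathsf d^2_{22}=\cos^4(\theta/2)$ and $\mathsf d^2_{2,-2}=\sin^4(\theta/2)$. Adding $m=\pm2$ gives

$$
\begin{aligned}
r_oh_+&\supset\frac{5a}d\cos2\phi\left[\frac{1+\cos^2\theta}4\,\mathcal B^++\frac{\cos\theta}2\,\mathcal B^-+O(d^{-1})\right]u\,e^{-i\omega_qu},\\
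r_oh_\times&\supset-\frac{5a}d\sin2\phi\left[\frac{\cos\theta}2\,\mathcal B^++\frac{1+\cos^2\theta}4\,\mathcal B^-+O(d^{-1})\right]u\,e^{-i\omega_qu}.
\end{aligned} \tag{19}
$$

Close to resonance, $u\,e^{-i\omega_qu}$ is replaced by $i(e^{-i\omega_su}-e^{-i\omega_qu})/(\omega_s-\omega_q)$. The omitted pole terms have amplitudes that stay bounded as $\omega_s\to\omega_q$.

For the fundamental mode, $\mathcal B^-=0.1269+0.0203i$ and $\mathcal B^+=0.1209+0.0707i$ [18]. In the plane $\phi=0$, the secular coefficient has modulus $0.127|a|/d$ in the backward direction and $0.175|a|/d$ at a right angle. The backward signal survives only because the two parities are excited differently.

Reference [2] attributed the absence of a separate lens mode for its top observer to an edge-on view. Equation (19) shows that the resonance does not vanish in that direction. Their fit there gave $-M_s\,\mathrm{Im}\,\omega=0.074(2)$ for nearly equal masses, against $0.088(2)$ for unequal masses. A growing prefactor lowers a fitted damping rate, so this difference may itself be the resonance. Refitting with Eq. (19) would test this interpretation.

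## IV. Discussion

We can now answer the three questions. *(i)* A ringdown mode is amplified according to Eq. (13), which depends on its azimuthal number as well as its frequency. This dependence matters when a null of the emission pattern lies within an angle of order $\sqrt{M/d}$ of the lens, and it provides a mechanism for the steep scaling of the collinear simulations. *(ii)* The weak-field formula gives the mode amplitude for $2M|\mathrm{Im}\,\omega|<k+1$, and generically fails above this value. *(iii)* The resonant echo is the secular term in Eq. (19).

These statements concern linear perturbations of a nonspinning lens, with a distant point source at rest. They neglect the motion of the remnant and its own gravitational field, which lenses the backward echo a second time. They describe mode amplitudes, and not the prompt signal or the tail. The estimates are not uniform as $\mathrm{Im}\,\omega\to0$.

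We have not explained the steeper mass dependence reported for the perpendicular runs. Shifting the reference time of a fit by $M_s$ changes an amplitude by 9%, so referring the simulated amplitudes to the delay $T$ would be a useful first check.

## Appendix A: Coupling of a point multipole

Set $M=0$ and $x=\omega d$. A source with emission pattern $\mathcal A_\lambda$ has the far field $rh_\lambda=\mathcal A_\lambda(\theta)e^{im\phi}e^{i\omega r+ix\cos\theta}$. By orthogonality, $J^\pm_\ell=a_{\ell,2}\pm a_{\ell,-2}$, where

$$
a_{\ell\lambda}=\frac12\int_0^\pi\mathcal A_\lambda\,\mathsf d^\ell_{m\lambda}\,e^{ix\cos\theta}\sin\theta\,d\theta . \tag{A1}
$$

Let $W_\pm=\sin^{\mu\mp\nu}(\theta/2)\cos^{\mu\pm\nu}(\theta/2)$. For finitely many multipoles, $\mathcal A_{\pm2}=W_\pm\Pi_\pm(\cos\theta)$ with polynomials $\Pi_\pm$. Up to a sign independent of $\ell$,

$$
\mathsf d^\ell_{m,\pm2}=\sqrt{\frac{(\ell-\mu)!\,(\ell+\mu)!}{(\ell-\nu)!\,(\ell+\nu)!}}\;W_\pm\,P^{(\mu\mp\nu,\,\mu\pm\nu)}_{\ell-\mu}(\cos\theta). \tag{A2}
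$$

In Eq. (A1), replace $\Pi_\pm(\cos\theta)$ by $\Pi_\pm(-i\partial_x)$. Rodrigues' formula and $\ell-\mu$ integrations by parts reduce the integral to $g_{\pm\nu}$, where

$$
g_q=x^{\ell+1}\int_{-1}^1(1-z)^{\ell-q}(1+z)^{\ell+q}e^{ixz}\,dz . \tag{A3}
$$

One has $g_0=2^{\ell+1}\ell!\,xj_\ell(x)$. A further integration by parts gives $(\ell-q)g_{\pm(q+1)}=(x\partial_x+q\pm ix)g_{\pm q}$. Hence, up to the sign in Eq. (A2),

$$
a_{\ell,\pm2}=2^{-\mu}i^{\ell-\mu}N_\ell\,\Pi_\pm(-i\partial_x)\,x^{-\mu-1}\prod_{q=0}^{\nu-1}(x\partial_x+q\pm ix)\,[xj_\ell(x)]. \tag{A4}
$$

For quadrupoles, these are the radial functions of Hu and White [20].

In flat space, $i^\ell xj_\ell=(-1)^{\ell+1}\psi_\ell/2i$. Eliminating second derivatives with the radial equation gives Eq. (8). The coefficients $A^P_\ell,B^P_\ell$ are polynomials in $1/x$ and $\ell(\ell+1)/x^2$, which proves Eq. (9).

The constants $C^P$ are found by acting on $e^{ix}$ at large $x$. This gives $C=\pm\Pi_+(1)/(2i)^{k+1}$, with the upper sign for $m=2$. For $\nu\ge1$, the operator for $\lambda=-2$ annihilates $e^{ix}$ at leading order, so $C^+=C^-$.

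## Appendix B: Proof of the radial estimates

We use the Liouville–Green method [21], starting with odd parity. For bounded $\ell$, Eq. (11) follows from the asymptotic forms of $X_\ell$ and $Y_\ell$, since $Y_\ell$ is exponentially small on the real axis. We therefore take $\ell$ large.

Let $\alpha=-\arg\omega\in(0,\pi/2)$, and write $V-\omega^2=p^2+g$ with

$$
p^2=v-\omega^2,\qquad v=\frac{fL^2}{r^2},\qquad g=-f\left(\frac1{4r^2}+\frac{6M}{r^3}\right). \tag{B1}
$$

For real $r>2M$ we choose $0\le\arg p\le\pi/2-\alpha$. Then $\mathrm{Re}\,p\ge|p|\sin\alpha$, the quantity $|p|^2$ is comparable to $1+v$, and $p\to i\omega$ at infinity. There is no real turning point. The function $\chi=\psi'/\psi$ obeys $\chi'+\chi^2=p^2+g$.

**1. Near the horizon.** Put $r=2M(1+\zeta/L^2)$ and $\psi=e^{-i\omega r_*}\varphi$. As $L\to\infty$, the equation for $\varphi$ tends to

$$
\zeta\varphi_{\zeta\zeta}+(1+2s)\varphi_\zeta-\varphi=0 . \tag{B2}
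$$

Since $2s$ is not a negative integer, the regular solution with $\varphi(0)=1$ converges on bounded sets, together with its derivative. The limiting $\psi$ is proportional to $I_{2s}(2\sqrt\zeta)$. At large $\zeta$, both $\chi$ and $p$ are then asymptotic to $\sqrt\zeta/2M$.

Set $z=\chi/p-1$. Given $\delta>0$, we can fix $\zeta_0$, as large as we wish, so that $|z|<\delta$ at $\zeta_0$ for all large $L$.

**2. The real axis.** The Riccati equation becomes

$$
z'=-2pz-pz^2+\frac gp-(1+z)\frac{p'}p . \tag{B3}
$$

We have $g=O(|p|^2/L^2)$, $p'=O(|p|/r)$ and $r|p|\ge cL\sqrt f$. For $\zeta\ge\zeta_0$, it follows that $|g|+|p'|=O(|p|^2/\sqrt{\zeta_0})$. If $\delta$ is small and $\zeta_0$ is large, $|z|$ decreases on the circle $|z|=\delta$. Thus $|z|<\delta$ out to infinity, and $\mathrm{Re}\,\chi\ge c|p|$.

For $r\ge3M$, define

$$
\hat\chi=p-\frac{p'}{2p}+\frac G{2p},\qquad G=g-p^{1/2}(p^{-1/2})'' . \tag{B4}
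$$

Here $G=O(r^{-2})$ and $G'=O(r^{-3})$. Direct substitution shows that $\Delta=\chi-\hat\chi$ satisfies

$$
\Delta'+(\chi+\hat\chi)\Delta=-\left(\frac G{2p}\right)'+\frac{p'G}{2p^2}-\frac{G^2}{4p^2}=O\!\left(\frac1{r^3|p|}\right). \tag{B5}
$$

Since $\mathrm{Re}(\chi+\hat\chi)\ge c|p|$, the integrating factor gives

$$
\Delta=O\!\left[\frac1{r(r+L)^2}\right],\qquad r\ge4M . \tag{B6}
$$

The contribution of the initial value at $3M$ is at most of order $L(3M/r)^{cL}e^{-c(r-3M)}$, and is included in this bound.

**3. The scattering matrix.** Fix $\beta\in(\alpha,\pi/2)$ and a small $\epsilon>0$. Consider the ray $r=\epsilon L+te^{i\beta}$, with $t\ge0$.

Where $|r|\le\sqrt\epsilon L$, the term $e^{2i\beta}v$ dominates $e^{2i\beta}p^2$, and its argument is close to the interval $[0,2\beta]$. Elsewhere its argument is $O(\sqrt\epsilon)$, while $-e^{2i\beta}\omega^2$ has a fixed argument in $(-\pi,0)$. So $e^{2i\beta}p^2$ stays away from zero and from the negative axis.

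It follows that $\mathrm{Re}(e^{i\beta}p)\ge c|p|$ on the ray, and that $p\to-i\omega$. Step 2 therefore applies there too, and gives $\Delta=O(|r|^{-3})$.

The solution $Y_\ell$ dominates on this ray, and $X_\ell$ dominates on the real axis. Let $\mathcal C$ run inward along the ray from $R'$ to $\epsilon L$, and then outward along the real axis to $R$. Then

$$
\ln[(-1)^{\ell+1}S_\ell]=\lim_{R,R'\to\infty}\left[\int_{\mathcal C}\chi\,dr_*-i\omega r_*(R)-i\omega r_*(R')\right]. \tag{B7}
$$

The remainder $\Delta$ contributes $O(L^{-2})$, and the term $-p'/2p$ contributes $-i\pi/2$.

To integrate $p$, set $\rho=r-M$. On $\mathcal C$ we have $p^2/f^2=-K^2+U$, where

$$
K^2=\omega^2+\frac{4M\omega^2}\rho-\frac{L^2}{\rho^2},\qquad U=\frac{M^2L^2}{\rho^4}-\frac{8M^2\omega^2}{\rho^2}+O(\rho^{-3}). \tag{B8}
$$

Expand to first order in $U$, with error $O(L^{-2})$. Then collapse the contour onto the cut that starts at the turning point $\rho_t\simeq L/\omega$. With $\eta=2M\omega$, the Coulomb integral is

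$$
\int_{\rho_t}^{\rho}K\,d\rho=\omega\rho+\eta\ln\frac{2\omega\rho}{\sqrt{L^2+\eta^2}}+\eta-L\arctan\frac\eta L-\frac{\pi L}2+o(1). \tag{B9}
$$

It enters with a factor $2i$. After the subtraction in Eq. (B7), it gives

$$
2s\ln\frac{L}{4M\omega}+s-i\pi L+O(L^{-2}).
$$

The term linear in $U$ gives, up to $O(L^{-2})$,

$$
-i\int_{L/\omega}^\infty\frac{U\,d\rho}{\sqrt{\omega^2-L^2/\rho^2}}=i\left(4\pi-\frac\pi4\right)\frac{M^2\omega^2}L . \tag{B10}
$$

Finally, rescaling $r$ by $L$ shows that $G/2p$ contributes $c_1/L+O(L^{-2})$, where $c_1$ is independent of $M$. For $M=0$, the terms already computed give the exact value $S_\ell=1$. Hence $c_1=0$. Adding the contributions proves Eq. (10) for odd parity.

**4. The radial functions.** Integrating Eqs. (B4) and (B6) inward from infinity gives

$$
(-1)^{\ell+1}\psi_\ell=S_\ell\,e^{i\omega r_*}\left(\frac{i\omega}p\right)^{1/2}Q\,[1+O(1/r)],\qquad Q=\exp\left[-\int_r^\infty(p-i\omega)\,dr_*\right]. \tag{B11}
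$$

Since $\partial_v\mathrm{Re}\,p\ge c/|p|$, we have $\mathrm{Re}(p-i\omega)\ge cv/(1+\sqrt v)$. Integrating from $r$ to $2r$ shows that $|Q|\le e^{-cL^2/(r+L)}$. Also, $p-i\omega=v/2i\omega+O(v^2)$, so

$$
\ln Q=\frac{iL^2}{2\omega r}+O\!\left(\frac{L^4}{r^3}\right).
$$

The exponential of the first term obeys the same bound as $Q$. Powers of $L^2/r$ can be absorbed into that bound by reducing $c$. Therefore

$$
(-1)^{\ell+1}\psi_\ell=S_\ell\,e^{i\omega r_*}\left[e^{iL^2/2\omega r}+O\!\left(r^{-1}e^{-cL^2/(r+L)}\right)\right]. \tag{B12}
$$

The same holds for $\psi_\ell'/i\omega$, because $\chi=i\omega+O(1/r+L^2/r^2)$.

At the observer, write $X_\ell=(-1)^{\ell+1}(\psi_\ell-Y_\ell)/S_\ell$. The first part gives Eq. (11) by Eq. (B12). For the second, the Wronskian gives

$$
Y_\ell=2i\omega(-1)^{\ell+1}S_\ell\,\psi_\ell\int_r^\infty\psi_\ell^{-2}\,dr_* . \tag{B13}
$$

Using $\mathrm{Re}\,\chi\ge c|p|$ and $r_o\ge2d$, we obtain

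$$
\frac{\psi_\ell(d)\,Y_\ell(r_o)}{S_\ell}=O\!\left(\left|\frac{\psi_\ell(d)}{\psi_\ell(r_o)}\right|\right)=O\!\left(e^{-c(d+L)}\right).
$$

This is smaller than the error in Eq. (11). Derivatives add only powers of $1+L/d$.

Equations (2), (4) and (5) transfer the estimates to even parity. All bounds are locally uniform in $\omega$, so residues of Eq. (6) can be taken term by term.

## Appendix C: Proof of the amplification formula

In hypergeometric form, Eq. (A2) reads

$$
\mathsf d^\ell_{m2}=\pm\frac{N_\ell}{k!}\,W_+\;{}_2F_1\!\left(\mu-\ell,\ \ell+\mu+1;\ k+1;\ \sin^2\tfrac\theta2\right). \tag{C1}
$$

The numerator of the $n$th coefficient is $\prod_{q=0}^{n-1}[(\mu+q+\frac12)^2-L^2]$. It differs from $(-L^2)^n$ by $O(n^3L^{2n-2})$. Summing over $n$ gives, for some constant $c'$,

$$
\mathsf d^\ell_{m2}=\pm\frac{N_\ell}{k!}\left(\frac\theta2\right)^k\left[{}_0F_1\!\left(;k+1;-\tfrac14L^2\theta^2\right)+O\!\left(\theta^2e^{c'L\theta}\right)\right]. \tag{C2}
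$$

For bounded $y$ we have $\theta^2=O(1/d)$, so the factor $e^{c'L\theta}$ is absorbed by $E_\ell$. Inserting Eqs. (8), (9), (11) and (C2) into Eq. (6) gives

$$
h_2=\pm\frac{e^{im\phi}e^{i\omega(r_{o*}+d_*)}(\theta/2)^k}{k!\,r_o\,(\omega d)^{k+1}}\,\Sigma, \tag{C3}
$$

$$
\Sigma=\sum_\ell LN_\ell^2\left[(C^+S^+_\ell+C^-S^-_\ell)\,\Phi(L)+O\!\left(\frac{L^{-2\gamma}E_\ell}d\right)\right], \tag{C4}
$$

where $\Phi(L)=e^{-\tau L^2}{}_0F_1(;k+1;-L^2\theta^2/4)$.

Take $\gamma<k+\frac12$. The error terms in Eq. (C4) sum to $O(d^{k-\gamma})$. Now insert Eq. (10) and $N_\ell^2=L^{2k}[1+O(L^{-2})]$. The terms of relative order $L^{-2}$ are bounded by a multiple of

$$
\sum_\ell L^{2k-1-2\gamma}e^{-cL^2/d}=O\!\left(d^{k-\gamma}\ln d+1\right). \tag{C5}
$$

What remains is a midpoint sum in $L$. The first two derivatives of $\Phi$ obey $\partial_L^n\Phi=O(L^{-n}e^{-cL^2/d})$, so replacing the sum by an integral also costs at most Eq. (C5). Extending the integral to $L=0$ costs $O(1)$.

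For $\mathrm{Re}\,b>0$, termwise integration and Kummer's transformation give

$$
\int_0^\infty2L^{2b-1}\Phi\,dL=\Gamma(b)\,\tau^{-b}\,e^{sy^2}\,{}_1F_1(k+1-b;\,k+1;\,-sy^2), \tag{C6}
$$

where we used $\theta^2/4\tau=-sy^2$. The two terms of Eq. (10) correspond to $b=k+1+s$ and $b=k+\frac12+s$.

Without the lens, $S_\ell=1$ and the same argument applies with $b=k+1$. At the same $\theta$, it gives

$$
\Sigma_0=C\,k!\,\tau^{-k-1}e^{-\theta^2/4\tau}\left[1+O(d^{-1}\ln d)\right]. \tag{C7}
$$

The amplification is $F=e^{i\omega(r_{o*}-r_o+d_*-d)}\,\Sigma/\Sigma_0$. The prefactors combine as

$$
\begin{aligned}
e^{i\omega(r_{o*}-r_o+d_*-d)}(4M\omega)^{-2s}\tau^{-s}&=s^{-s}e^{i\omega T}\,[1+O(1/d)],\\
\frac{15\pi i}4M^2\omega^2\,\tau^{1/2}&=-\frac{15\pi}{16}\,s^{3/2}\sqrt{\frac MD}.
\end{aligned} \tag{C8}
$$

Dividing Eq. (C5) by $|\tau^{-k-1-s}|$, which is of order $d^{k+1-\gamma}$, gives the error in Eq. (13). This proves Result 1.

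For $k+\frac12\le\gamma<k+1$, the $1/L$ term of Eq. (10) contributes $O(\ln d)$ to $\Sigma$. The leading term is still of order $d^{k+1-\gamma}$, and dominates.

For $\gamma>k+1$, the summand in Eq. (C4) is bounded by a multiple of $L^{2k+1-2\gamma}$, which is summable. Since $\Phi\to1$ at fixed $L$, dominated convergence gives $\Sigma\to Z$. Equations (C7) and (C8) then show that $|e^{-i\omega T}F|$ is comparable to $d^{\gamma-k-1}$ when $Z\neq0$. This proves Result 2.
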